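\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\CC}{\cat{C}}
\newcommand{\EE}{\cat{E}}
\newcommand{\FF}{\cat{F}}
\newcommand{\JJ}{\cat{J}}
\newcommand{\RR}{\cat{R}}
\newcommand{\VV}{\cat{V}}
\newcommand{\Grp}{\cat{Grp}}
\newcommand{\Set}{\cat{Set}}
\newcommand{\Cat}{\cat{Cat}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
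\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{/\!\!/}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\coker}{coker}

\title{Weighted (co)limits in $2$-categories of inner automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A category equipped with abstract inner automorphisms, that is, with a crossed module, is naturally a $2$-category. Hofstra and Karvonen constructed several kinds of two-dimensional colimits in it when the crossed module is representable. We classify the weights that occur, both with and without this hypothesis. For a nontrivial representable crossed module on a cocomplete category, all colimits with a given weight exist exactly when the weight has one object up to the action of the indexing $2$-category. They exist for every crossed module on every cocomplete category exactly when, in addition, two homotopy groups attached to the weight vanish, and this is sharp already for isotropy in many-sorted varieties. For instance, conical bicolimits of pseudofunctors always exist precisely for the $2$-connected shapes. We give corresponding classifications for limits, bilimits and all bicolimits, as well as criteria for individual diagrams.
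\end{abstract}

\section{Introduction}

Given an element $a$ of a group $G$, one can adjoin to $G$ a universal solution $b$ of the trefoil relation $aba=bab$. Like an HNN-extension, the result is a weighted colimit in the $2$-category of groups, homomorphisms and conjugations. The obvious way to build it starts by adding a free generator $b$, but there is another way. Let $i_1,i_2\colon G\to G*G$ be the two inclusions, put $a_n=i_n(a)$, and form
\[(G*G)/\{\,i_2(g)=(a_1a_2)\,i_1(g)\,(a_1a_2)^{-1}\mid g\in G\,\},\]
with $b=a_2$. This uses only a coproduct, an inner automorphism and a coequalizer. It therefore makes sense even in categories where an inner automorphism cannot be adjoined freely.

The setting for such questions is due to Hofstra and Karvonen~\cite{HK}, building on~\cite{Bergman,FHS}. A crossed module on a category $\CC$ assigns to each object $B$ a group $\GG(B)$ acting on $B$, and the elements of these groups are the $2$-cells of a $2$-category $\CC_\GG$. The principal example is the isotropy group $\ZZ$. The main theorem of~\cite{HK}, Theorem~3.5 there, assumes that $\GG$ is representable as a functor to sets. It says that limits in $\CC$ are then $2$-limits and that, given enough colimits in $\CC$, the $2$-category $\CC_\GG$ has coinserters, coequifiers, coidentifiers and tensors by monoids. Without representability, which fails for the isotropy of abelian groups and of rings, their one positive result is that connected colimits of $\CC$ are $2$-colimits. They also rule out $2$-coproducts and other tensors, and reduce weighted limits over ordinary categories to conical ones. For groups, Tang~\cite[Proposition~A.5]{Tang} has since exhibited the fundamental group of a graph of groups as a weighted colimit.

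Here we replace these lists by necessary and sufficient conditions, valid for all weights on all small $2$-categories. Theorem~\ref{thm:rep} finds the colimits and bicolimits that exist in the representable case, and shows that they in turn force representability. Our main result, Theorem~\ref{thm:main}, removes that hypothesis. We attach two groups $\pi_1$ and $\pi_2$ to a weight, and prove that their vanishing is exactly what is needed for a construction like the one above. When they do not vanish, the colimit fails to exist in $\VV_\ZZ$ for an explicit variety $\VV$. The weights that pass this test include those given by a meridian in any knot group (Corollary~\ref{cor:knots}) and, for bicolimits, the $2$-connected shapes (Corollary~\ref{cor:shapes}). For limits, Theorem~\ref{thm:limits} decides existence for each diagram with no assumption on $\GG$, and Theorems~\ref{thm:limrep} and~\ref{thm:limall} classify the weights with and without representability.

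Our tools are many-sorted versions of classical ones: augmented racks and their associated crossed modules~\cite{Joyce,FR}, and normalization along a spanning tree as in Bass--Serre theory. The application to knots rests on the work of Brown and Higgins on induced crossed modules~\cite{BH,BW}.

\section{Background}

\subsection{Weighted (co)limits and bi(co)limits}

We follow~\cite{Kelly,Lack}. Throughout, $\CC$ is a locally small category and $\JJ$ is a small $2$-category with underlying category $\JJ_0$. Diagrams and weights are $2$-functors. Let $W\colon\JJ\op\to\Cat$ be a weight and $\theta\colon f\Rightarrow f'\colon i\to j$ a $2$-cell. For an object $w$ and a morphism $u$ of $Wj$, we denote the action of $W$ by $wf$, $uf$ and $w\theta\colon wf\to wf'$. For covariant weights we write $fw$, $fu$ and $\theta w$.

A $W$-weighted cocone with vertex $C$ under $D\colon\JJ\to\cat K$ induces comparison functors
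\[\cat K(C,B)\to[\JJ\op,\Cat](W,\cat K(D-,B)).\]
We call the cocone \emph{universal} if they are all isomorphisms and \emph{biuniversal} if they are all equivalences. A colimit is a universal cocone. By~\cite{BKP} there is a weight $W^\dagger$ such that $[\JJ\op,\Cat](W^\dagger,F)$ is isomorphic, $2$-naturally in $F$, to the category of pseudonatural transformations $W\to F$. Hence a $W$-weighted bicolimit is a biuniversal $W^\dagger$-weighted cocone. Limits and bilimits are dual.

Bicolimits of pseudofunctors are covered as well. Let $\JJ'$ have the objects of $\JJ$, composable strings of $1$-cells as its $1$-cells, and $2$-cells between their composites as its $2$-cells. Then $\JJ'\to\JJ$ is a biequivalence, and pseudofunctors out of $\JJ$ correspond to $2$-functors out of $\JJ'$.

\begin{definition}
For $W\colon\JJ\op\to\Cat$, let $S(W)$ be the set of all objects of all the $Wj$, modulo the identifications $w\sim wf$. It is the vertex set of a graph having an edge from $w$ to $w'$ for each morphism $u\colon w\to w'$ of each $Wj$. Let $P(W)$ be the set of components of this graph. We say that $W$ is \emph{strictly connected} if $S(W)$ is a singleton, and \emph{connected} if $P(W)$ is a singleton.
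\end{definition}

Every weight is a coproduct of connected ones, indexed by $P(W)$. Strict and pseudonatural transformations from $W$ to a constant discrete category both amount to functions on $P(W)$, so that $P(W^\dagger)\cong P(W)$.

\subsection{Crossed modules and their $2$-categories}

For an $H$-set $X$, the action groupoid $X\act H$ has the elements of $X$ as objects and a morphism $a\colon x\to ax$ for each $a\in H$ and $x\in X$. A map of $H$-sets induces an equivalence of action groupoids iff it is bijective.

\begin{definition}[\cite{FHS,HK}]
A \emph{crossed module} on $\CC$ is a functor $\GG\colon\CC\to\Grp$ with homomorphisms $\gamma\colon\GG(B)\to\Aut(B)$ such that, writing $k_*=\GG(k)$ and $g\cdot k=\gamma(g)\circ k$,
\[h\circ(g\cdot k)=h_*(g)\cdot hk\qquad\text{and}\qquad (g\cdot k)_*(a)=g\,k_*(a)\,g^{-1}.\]
The second equation is the \emph{Peiffer identity}. We call $\GG$ \emph{representable} if its underlying functor to $\Set$ is, and \emph{trivial} if every $\GG(B)$ is.

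The $2$-category $\CC_\GG$ has hom-categories $\CC(C,B)\act\GG(B)$. Precomposing a $2$-cell with a $1$-cell leaves its group element unchanged, while postcomposing with $h$ applies $h_*$.
\end{definition}

Thus a diagram $D\colon\JJ\to\CC_\GG$ is a functor on $\JJ_0$ together with an element $D\theta\in\GG(Dj)$ for each $\theta\colon f\Rightarrow f'\colon i\to j$, such that
\begin{equation}\label{eq:diagram}
D\theta\cdot Df=Df',\quad D(\theta'\circ\theta)=D\theta'\,D\theta,\quad D(\theta g)=D\theta,\quad D(h\theta)=(Dh)_*D\theta .
\end{equation}

\begin{example}\label{ex:xmod}
We need two constructions from~\cite{FHS}, in their covariant form.
\begin{itemize}
\item The \emph{isotropy group} $\ZZ(B)$ consists of the natural automorphisms $\alpha=(\alpha_f)_f$ of the projection $B/\CC\to\CC$, with $\gamma(\alpha)=\alpha_{\id}$. It is small when $\CC$ is locally presentable~\cite[Section~2]{HK}. Every crossed module has a natural homomorphism $\iota\colon\GG\to\ZZ$ compatible with $\gamma$, namely $\iota(g)_f=\gamma(f_*g)$. For groups, $\ZZ(G)\cong G$ acts by conjugation~\cite{Bergman}.
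\item A crossed module $\HH$ on a small category $\FF$ extends along the Yoneda embedding to $\widehat\FF=[\FF,\Set]\op$. The group $\widehat\HH(B)$ consists of the natural transformations $g\colon B\to\HH$, and $\gamma(g)$ is the map $b\mapsto B(\gamma(g(b)))(b)$.
\end{itemize}
\end{example}

\section{Racks associated with diagrams and weights}

The hom-categories $\CC_\GG(Dj,B)$ are all action groupoids of the same group. We begin by axiomatizing this situation.

\begin{definition}
A \emph{$\JJ$-rack} $A=(H,X,e)$ consists of a group $H$, a presheaf of $H$-sets $X$ on $\JJ_0$, and an element $e(x,\theta)\in H$ for each $\theta\colon f\Rightarrow f'\colon i\to j$ and $x\in X(j)$, such that
\begin{enumerate}[label=(R\arabic*)]
\item $e(x,\theta)(xf)=xf'$;
\item $e(x,\theta'\circ\theta)=e(x,\theta')e(x,\theta)$;
\item $e(x,\theta g)=e(x,\theta)$ and $e(x,h\theta)=e(xh,\theta)$;
\item $e(ax,\theta)=a\,e(x,\theta)\,a^{-1}$ for $a\in H$.
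\end{enumerate}
These form a many-sorted finitary variety $\RR$, and we simply call them racks.
\end{definition}

An element $a\in H$ gives an automorphism $\gamma(a)$ of $A$, acting by conjugation on $H$ and by $x\mapsto ax$ on $X$. This makes $\HH(A)=H$ a crossed module on $\RR$. A rack also determines a weight $\underline A$, with $\underline A(j)=X(j)\act H$, in which $x\theta$ is the morphism $e(x,\theta)\colon xf\to xf'$.

By~\eqref{eq:diagram} and the Peiffer identity, each diagram $D\colon\JJ\to\CC_\GG$ yields a functor
\[N_D\colon\CC\to\RR,\qquad N_D(B)=(\GG(B),\CC(D-,B),e),\qquad e(k,\theta)=k_*(D\theta).\]
It satisfies $\underline{N_DB}=\CC_\GG(D-,B)$ and $N_D(\gamma(g))=\gamma(g)$.

Let $Yj$ be the free rack on one generator $y_j\in X(j)$. For $f\colon i\to j$ let $Yf$ send $y_i$ to $y_jf$, and put $Y\theta=e(y_j,\theta)$. Axioms (R1)--(R3) say that $Y$ is a diagram in $\RR_\HH$.

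\begin{lemma}\label{lem:rack}
Let $W\colon\JJ\op\to\Cat$ be a weight.
\begin{enumerate}
\item For a rack $A=(H,X,e)$, the category $[\JJ\op,\Cat](W,\underline A)$ is an action groupoid $\Tr(W,A)\act H^{S(W)}$, and the functor $\Tr(W,-)\colon\RR\to\Set$ is representable.
\item If $W$ is connected, there are a rack $A_W$ and a transformation $\eta\colon W\to\underline{A_W}$ inducing equivalences
\[\RR(A_W,A)\act H\to[\JJ\op,\Cat](W,\underline A)\]
for all $A=(H,X,e)$. This determines $A_W$ up to isomorphism. If $W$ is strictly connected, these equivalences are isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
A $2$-natural transformation $W\to\underline A$ consists of elements $x_w\in X(j)$ and $h_u\in H$, for the objects $w$ and morphisms $u\colon w\to w'$ of each $Wj$, subject to
\begin{equation}\label{eq:cocone}
x_{wf}=x_wf,\quad h_ux_w=x_{w'},\quad h_{vu}=h_vh_u,\quad h_{uf}=h_u,\quad h_{w\theta}=e(x_w,\theta).
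\end{equation}
Hence the rack presented by these generators and relations represents $\Tr(W,-)$. A modification $(x,h)\to(x',h')$ is a family $a_w\in H$ with $a_{wf}=a_w$, that is, an element of $H^{S(W)}$, such that $x'_w=a_wx_w$ and $h'_u=a_{w'}h_ua_w^{-1}$. For any $a\in H^{S(W)}$ these formulas preserve~\eqref{eq:cocone}, the last equation because of (R4). This proves (i).

For (ii), choose a spanning tree in the graph of $W$, and call $(x,h)$ normalized if $h_u=1$ for its edges $u$. Every transformation is isomorphic to a normalized one, since $a$ can be chosen recursively along the tree. If $(x,h)$ is normalized, then its image under $a$ is normalized iff $a$ is constant. So we may take $A_W$ to be presented by~\eqref{eq:cocone} and the relations $h_u=1$ for $u$ in the tree. When $W$ is strictly connected, the tree has no edges and every transformation is normalized.

If $(A',\eta')$ has the same property, essential surjectivity gives maps $p\colon A_W\to A'$ and $q\colon A'\to A_W$ with $\underline p\eta\cong\eta'$ and $\underline q\eta'\cong\eta$. By fullness $qp$ and $pq$ have the form $\gamma(a)$, so $p$ is invertible.
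\end{proof}

\begin{example}\label{ex:conical}
Let $\JJ$ be connected and let $1$ be the conical weight. A pseudonatural transformation $1\to\underline A$ consists of $x_j\in X(j)$ and $h_f\in H$, for $f\colon i\to j$, such that
\[h_fx_i=x_jf,\qquad h_{gf}=h_gh_f,\qquad h_{f'}=e(x_j,\theta)h_f\quad\text{for }\theta\colon f\Rightarrow f'.\]
Modifications are given by an action of $H^{\Ob\JJ}$, and we may normalize along a spanning tree of $\JJ_0$ as above. Let $F=\pi_1(\JJ_0)$, presented by generators $t_f$ and the relations $t_{gf}=t_gt_f$, with $t_f=1$ on the tree. Normalized transformations correspond to maps out of the rack with group $F$ and
\[X(j)=F,\qquad xf=xt_f,\qquad e(x,\theta)=x\,t_{f'}t_f^{-1}x^{-1},\]
where $h_f$ is the image of $t_f$ and $x_j$ is the image of $1\in X(j)$. This rack is therefore $A_{1^\dagger}$.
\end{example}

The next definition adapts the crossed module associated with an augmented rack in~\cite{FR}.

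\begin{definition}
For a rack $A=(H,X,e)$, let $M(A)$ be the group generated by symbols $\gen{x,\theta}$, subject to (R2) and (R3) with $\gen{-,-}$ in place of $e$, and to
\begin{equation}\label{eq:peiffer}
\gen{x,\theta}\gen{y,\sigma}\gen{x,\theta}^{-1}=\gen{e(x,\theta)y,\sigma}.
\end{equation}
Define $\partial\colon M(A)\to H$ by $\partial\gen{x,\theta}=e(x,\theta)$, and put
\[\pi_1(A)=\coker\partial,\qquad \pi_2(A)=\ker\partial.\]
\end{definition}

By (R4), $\partial$ is well defined and $H$ acts on $M(A)$ by ${}^a\gen{x,\theta}=\gen{ax,\theta}$. One checks on generators that $\partial({}^am)=a(\partial m)a^{-1}$ and ${}^{\partial m}n=mnm^{-1}$. In particular $\partial$ has normal image and central kernel. The construction is functorial in $A$.

\section{Colimits and representability}

We first reduce the existence of colimits to a one-dimensional question.

\begin{theorem}\label{thm:colimits}
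Let $\GG$ be any crossed module on $\CC$, let $W\colon\JJ\op\to\Cat$ be a weight and let $D\colon\JJ\to\CC_\GG$ be a diagram.
\begin{enumerate}
\item If $W$ is strictly connected, then $D$ has a $W$-weighted colimit iff $\RR(A_W,N_D-)\colon\CC\to\Set$ is representable. If $W$ is connected, then $D$ has a $W$-weighted bicolimit iff $\RR(A_{W^\dagger},N_D-)$ is representable.
\item If $W$ is not strictly connected, then $D$ has a $W$-weighted colimit iff $\Tr(W,N_D-)$ is representable and $\GG(B)=1$ for every vertex $B$ of a cocone.
\item If $W$ is not connected, $\CC$ has an initial object $0$ and $\GG$ is nontrivial, then the constant diagram $\Delta0$ has no $W$-weighted bicolimit.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $W$ be connected. By Lemma~\ref{lem:rack}, every cocone with vertex $C$ is isomorphic to $\underline q\eta$ for some $q\colon A_W\to N_DC$, and is equal to such a cocone in the strictly connected case. The comparison functor of $\underline q\eta$ factors as
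\[\CC(C,B)\act\GG(B)\to\RR(A_W,N_DB)\act\GG(B)\to[\JJ\op,\Cat](W,\underline{N_DB}).\]
The second functor is an equivalence, and an isomorphism in the strictly connected case. The first is induced by the equivariant map $k\mapsto N_D(k)q$. It is an equivalence iff it is an isomorphism, iff this map is bijective. Applying this to $W$ and to $W^\dagger$ gives the two claims.

(ii) The comparison functor $\CC(C,B)\act\GG(B)\to\Tr(W,N_DB)\act\GG(B)^{S(W)}$ acts on the morphisms out of any object as the diagonal $\GG(B)\to\GG(B)^{S(W)}$. As $S(W)$ is not a singleton, the diagonal is bijective iff $\GG(B)=1$.

(iii) Each $B$ is the vertex of a $W^\dagger$-weighted cocone $o_B$ with all $h_u=1$. Its automorphism group is $\GG(B)^{P(W)}$, viewed inside $\GG(B)^{S(W^\dagger)}$. If $c$ is a biuniversal cocone with vertex $C$, there is $k\colon C\to0$ with $kc\cong o_0$. The composite $k_B\colon C\to0\to B$ is fixed by all of $\GG(B)$, and there is an isomorphism $a\colon k_Bc\to o_B$. By full faithfulness, $g\mapsto(a_wga_w^{-1})_w$ is a bijection $\GG(B)\to\GG(B)^{P(W)}$. If $P(W)$ is empty, then $\GG(B)=1$. If it has at least two elements, the same follows, because an element of the image with one trivial coordinate is trivial. So $\GG$ is trivial, a contradiction.
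\end{proof}

\begin{theorem}\label{thm:rep}
Let $\GG$ be a crossed module on a category $\CC$ with an initial object. The following are equivalent:
\begin{enumerate}
\item $\CC$ is cocomplete and $\GG$ is representable.
\item $\CC_\GG$ has all colimits with strictly connected weights.
\item $\CC_\GG$ has all bicolimits with connected weights.
\end{enumerate}
If these hold and $\GG$ is nontrivial, then $\CC_\GG$ has all $W$-weighted colimits iff $W$ is strictly connected, and all $W$-weighted bicolimits iff $W$ is connected.
\end{theorem}

\begin{proof}
Assume (i), and let $R$ represent $\GG$. We show that $\RR(A,N_D-)$ is representable for every rack $A$. Choose a presentation of $A$. Let $Q$ be the coproduct of one copy of $Dj$ for each generator in $X(j)$ and one copy of $R$ for each generator in $H$. Then maps $k\colon Q\to B$ are interpretations of the generators in $N_DB$. The two sides of a relation, evaluated in $N_DQ$ under the interpretation $\id_Q$, give a parallel pair $Dj\rightrightarrows Q$ or $R\rightrightarrows Q$. Since $N_D(k)$ is a homomorphism, $k$ satisfies the relation iff it coequalizes this pair. The joint coequalizer of all these pairs is the required object. Now (ii) and (iii) follow from Theorem~\ref{thm:colimits}(i).

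Assume (ii) or (iii). Take $\JJ=\cat 1$ and let $W\cong W^\dagger$ be the group $\mathbb Z$. Then $\RR(A_W,N_{\Delta0}B)\cong\GG(B)$, so $\GG$ is representable. Given an ordinary diagram in $\CC$, adjoin an initial object to its shape and send it to $0$. This does not change the cocones. For the new shape, both $A_1$ and $A_{1^\dagger}$ are the terminal rack, by~\eqref{eq:cocone} and Example~\ref{ex:conical}. Maps from this rack to $N_DB$ are ordinary cocones, so the ordinary colimit exists by Theorem~\ref{thm:colimits}(i).

The last claim follows from Theorem~\ref{thm:colimits}(ii) and (iii), as every object is the vertex of a cocone under $\Delta0$.
\end{proof}

If $\JJ$ and all the $Wj$ are finite, then $A_W$ is finitely presented and the construction uses only finite colimits. We thus recover all the colimits of~\cite[Theorem~3.5]{HK}, along with others such as coinverters and codescent objects. The proof also shows that under (i) the representability condition in Theorem~\ref{thm:colimits}(ii) is automatic.

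Under (i), it remains to decide when an individual diagram has a bicolimit for a disconnected weight. Such a bicolimit is a bicoproduct of the bicolimits for the components of the weight. The empty bicoproduct is covered by Theorem~\ref{thm:colimits}(iii), and the others by the next result.

\begin{proposition}\label{prop:bicoproducts}
Let $\GG$ be representable and $\CC$ cocomplete. Let $(C_p)_{p\in P}$ be a family of objects with coproduct $Q$, and fix $o\in P$. The family has a bicoproduct in $\CC_\GG$ iff there are elements $t_p\in\GG(Q)$, with $t_o=1$, such that
\[(a\cdot k)_*t_p=a_p\,(k_*t_p)\,a_o^{-1}\]
for all $k=(k_p)\colon Q\to B$ and $a\in\GG(B)^P$, where $a\cdot k=(a_p\cdot k_p)$.
\end{proposition}

\begin{proof}
The groupoid of cocones with vertex $B$ is $\CC(Q,B)\act\GG(B)^P$. Suppose that $c\colon Q\to C$ is biuniversal. Every $k$ can be written as $b\cdot hc$ with $h\colon C\to B$, and we can arrange $b_o=1$ by absorbing $b_o$ into $h$. By fullness, $b$ and $h$ are then unique. Hence $k\mapsto b_p$ is natural in $B$, and so has the form $k\mapsto k_*t_p$. The formula follows from $a\cdot k=(a_pb_pa_o^{-1})_p\cdot(a_o\cdot h)c$.

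Conversely, given the $t_p$, representability of $\GG$ provides a universal quotient $c\colon Q\to C$ with $c_*t_p=1$ for all $p$. Every $k$ is isomorphic, via $a_p=(k_*t_p)^{-1}$, to a cocone that factors through $c$. If both $k$ and $a\cdot k$ factor through $c$, the formula shows that $a$ is constant. As $c$ is epic, it is biuniversal.
\end{proof}

\begin{example}
This can happen nontrivially. View a group $H\neq1$ as a one-object category with the crossed module $\id\colon H\to H$, and extend the latter to the opposite of the category of $H$-sets as in Example~\ref{ex:xmod}. The equivariant maps from an $H$-set $B$ to the free orbit $H$ form either the empty set or an $\widehat\HH(B)$-torsor. So the free orbit is a bicoproduct of two copies of itself, although $\widehat\HH(H)\cong H$.
\end{example}

\section{Colimits without representability}

If $\GG$ is not representable, we can neither adjoin elements to $\GG(B)$ freely nor impose equations on them. We can still impose equations on morphisms, and the group $M(A)$ records what this achieves.

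\begin{lemma}\label{lem:normalform}
Let $\GG$ be a crossed module on a cocomplete category $\CC$, let $D\colon\JJ\to\CC_\GG$ be a diagram and let $A=(H,X,e)$ be a rack. There are an object $Q$, maps $q_x\colon Dj\to Q$ for $x\in X(j)$, and a homomorphism $\mu\colon M(A)\to\GG(Q)$ with $\mu(m)\cdot q_x=q_{(\partial m)x}$, such that maps $A\to N_DB$ correspond naturally to pairs of a map $k\colon Q\to B$ and a homomorphism $g\colon H\to\GG(B)$ satisfying
\begin{equation}\label{eq:pairs}
g\partial=k_*\mu\qquad\text{and}\qquad g(a)\cdot kq_x=kq_{ax}\quad\text{for all }a,x.
\end{equation}
\end{lemma}

\begin{proof}
Consider the families of maps $k_x\colon Dj\to B$, for $x\in X(j)$, such that
\begin{equation}\label{eq:families}
k_{xf}=k_x\circ Df\qquad\text{and}\qquad (k_x)_*(D\theta)\cdot k_y=k_{e(x,\theta)y}
\end{equation}
for all $x,y,f,\theta$. Let $i_x$ be the injections into the coproduct of the domains, and let $[k]$ be the map induced by the family. The second equation says that $[k]$ coequalizes $(i_x)_*(D\theta)\cdot i_y$ and $i_{e(x,\theta)y}$, and the first is of the same kind. A joint coequalizer therefore gives a universal such family $q_x\colon Dj\to Q$.

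Put $\mu\gen{x,\theta}=(q_x)_*(D\theta)$. This respects (R2) and (R3) by~\eqref{eq:diagram}. It respects~\eqref{eq:peiffer} since, for $\alpha=\mu\gen{x,\theta}$, the Peiffer identity gives
\[\alpha\,(q_y)_*(D\sigma)\,\alpha^{-1}=(\alpha\cdot q_y)_*(D\sigma)=(q_{e(x,\theta)y})_*(D\sigma).\]
The elements $m$ with $\mu(m)\cdot q_y=q_{(\partial m)y}$ for all $y$ form a subgroup of $M(A)$, and it contains the generators.

A map $A\to N_DB$ is a homomorphism $g$ together with a family $(k_x)$ such that $k_{xf}=k_x\circ Df$, $g(a)\cdot k_x=k_{ax}$ and $g(e(x,\theta))=(k_x)_*(D\theta)$. These conditions imply~\eqref{eq:families}. So $k_x=kq_x$ for a unique $k$, and in terms of $k$ the conditions become~\eqref{eq:pairs}.
\end{proof}

We come to our main result. Varieties are many-sorted and finitary, and sorts may be empty.

\begin{theorem}\label{thm:main}
For a weight $W\colon\JJ\op\to\Cat$ the following are equivalent:
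\begin{enumerate}
\item $W$ is strictly connected, and $\pi_1(A_W)$ and $\pi_2(A_W)$ are trivial.
\item $\CC_\GG$ has all $W$-weighted colimits for every crossed module $\GG$ on every cocomplete category $\CC$.
\item $\VV_\ZZ$ has all $W$-weighted colimits for every variety $\VV$.
\end{enumerate}
The same holds for bicolimits, with ``connected'' in place of ``strictly connected'' and $A_{W^\dagger}$ in place of $A_W$.
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii). Taking $\VV=\Grp$, Theorem~\ref{thm:rep} shows that (iii) forces the required connectedness. In view of Theorem~\ref{thm:colimits}(i), both versions of the theorem now follow from two claims about an arbitrary rack $A=(H,X,e)$:
\begin{enumerate}[label=(\alph*)]
\item If $\partial\colon M(A)\to H$ is bijective and $\CC$ is cocomplete, then $\RR(A,N_D-)$ is representable for every $D\colon\JJ\to\CC_\GG$.
\item There are a variety $\VV$ and a diagram $D\colon\JJ\to\VV_\ZZ$, depending only on $\JJ$, such that $\partial$ is bijective whenever $\RR(A,N_D-)$ is representable.
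\end{enumerate}

For (a), the first equation in~\eqref{eq:pairs} says that $g=k_*\mu\partial^{-1}$. The second then holds automatically, because $\mu(m)\cdot q_x=q_{(\partial m)x}$. So $Q$ is a representing object.

For (b), an object of $\VV$ is a triple $(B,I,T)$ consisting of a rack $B$, a set $I$, and a set $T$ with an action of the group
\[\KK(B,I,T)=\begin{cases}M(B)&\text{if }I=\emptyset,\\ \HH(B)&\text{if }I\ne\emptyset.\end{cases}\]
A map of racks $B\to B'$ and a function $I\to I'$ induce a homomorphism between these groups, using $\partial$ when $I$ is empty and $I'$ is not. A morphism of $\VV$ is such a pair together with an equivariant map $T\to T'$.

To present $\VV$ as a variety, add sorts $I$ and $T$ to the theory of racks. For each $\theta$, add operations $X(j)\times T\to T$ describing the actions of $\gen{x,\theta}$ and its inverse, and impose the defining relations of $M(B)$. Finally, add an operation $I\times H\times T\to T$, with equations saying that it is independent of its first argument, is an action of $H$, and lets $e(x,\theta)$ act as $\gen{x,\theta}$ does.

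Let $g\in\KK(B,I,T)$ act on $B$ through its image in $\HH(B)$, trivially on $I$, and by the given action on $T$. The identity ${}^{\partial m}n=mnm^{-1}$ shows that this is an automorphism in $\VV$ and that $\KK$ is a crossed module. We thus have $\iota\colon\KK\to\ZZ$ as in Example~\ref{ex:xmod}. Define
\[Dj=(Yj,\emptyset,\emptyset),\qquad Df=Yf,\qquad D\theta=\iota\gen{y_j,\theta}.\]
Equations~\eqref{eq:diagram} hold by (R1) and the relations of $M$. Maps $Dj\to(B,I,T)$ are the elements of $B$ of sort $j$.

Put $U_n=(A,\{1,\dots,n\},\emptyset)$. For $n\ge1$ the pair $z_n=(\iota,\id_X)$ is a map of racks $A\to N_DU_n$. The two maps $d_1,d_2\colon U_1\to U_2$ that are the identity on $A$ both carry $z_1$ to $z_2$. Suppose that $C$ represents $\RR(A,N_D-)$, and let $\phi\colon C\to U_1$ classify $z_1$. Then $d_1\phi=d_2\phi$, so the sort $I$ of $C$ is empty, and $\phi$ factors through the inclusion $u\colon U_0\to U_1$. Consequently $z_1$ lifts to a map $A\to N_DU_0$, necessarily of the form $(s,\id_X)$. Here $s\colon H\to\ZZ(U_0)$ is a homomorphism with $\ZZ(u)s=\iota$. Since the lift preserves $e$, we have $s(e(x,\theta))=\iota\gen{x,\theta}$, that is, $s\partial=\iota$.

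Let $M(A)$ and $H$ act on themselves by left multiplication, and consider the commutative square
\[\begin{array}{ccc}
U_0&\xrightarrow{\ v\ }&(A,\emptyset,M(A))\\[3pt]
{\scriptstyle u}\big\downarrow&&\big\downarrow{\scriptstyle p}\\[3pt]
U_1&\xrightarrow{\ v'\ }&(A,\{1\},H)
\end{array}\]
in which $v$ and $v'$ are inclusions and $p$ is $\partial$ on the last sort. Define a function $\epsilon\colon\ZZ(U_0)\to M(A)$ by evaluating $\alpha_v$ at the element $1$ of the last sort. Then $\epsilon s\partial=\epsilon\iota=\id$, so $\partial$ is injective. For $a\in H$, naturality of $s(a)$ gives
\[\partial\epsilon s(a)=p(s(a)_v(1))=s(a)_{pv}(1)=s(a)_{v'u}(1)=\iota(a)_{v'}(1)=a,\]
so $\partial$ is surjective.
\end{proof}

The two groups can be computed in cases of interest. For conical weights they lead to a condition reminiscent of Par\'e's theory of simply connected limits~\cite{Pare90}, one dimension higher.

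\begin{corollary}\label{cor:shapes}
Let $\EE$ be a small category. Every pseudofunctor $\EE\to\CC_\GG$ has a conical bicolimit, for every crossed module on every cocomplete category, iff the nerve of $\EE$ is $2$-connected.
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:main} to $\JJ=\EE'$ and $W=1$, and may assume that $\EE$ is connected. Let $A=A_{1^\dagger}$ be as in Example~\ref{ex:conical}. The category $\JJ_0$ is free on the underlying graph of $\EE$, so $F$ is a free group. The group $\pi_1(A)$ is obtained from $F$ by identifying strings with the same composite, and is therefore $\pi_1(\EE)$.

Suppose that this group is trivial. Then $M(A)$ is a central extension of the free group $F$, so $M(A)\cong\pi_2(A)\times F$. For an abelian group $U$ we get
\[\Hom(\pi_2(A),U)\cong\Hom(M(A),U)/\partial^*\Hom(F,U).\]
By~\eqref{eq:peiffer} and surjectivity of $\partial$, the value of a homomorphism $M(A)\to U$ at $\gen{x,\theta}$ does not depend on $x$. Such homomorphisms are thus the $U$-valued functions on $2$-cells that are additive under vertical composition and invariant under whiskering. These are the $2$-functors from $\EE'$ to the $2$-category with one $1$-cell and with $U$ as its $2$-cells. Equivalently they are the pseudofunctors out of $\EE$ with that target, which are the $U$-valued $2$-cocycles on the nerve.

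The homomorphism $b\partial$ corresponds to the coboundary $(g,f)\mapsto b(t_{gf})-b(t_g)-b(t_f)$, where $gf$ is read as a string of length one. All coboundaries arise this way, since any $1$-cochain can be altered by a coboundary so as to vanish on the spanning tree. By the universal coefficient and Hurewicz theorems,
\[\Hom(\pi_2(A),U)\cong H^2(\EE;U)\cong\Hom(\pi_2(\EE),U).\]
Hence the abelian group $\pi_2(A)$ vanishes iff $\pi_2(\EE)$ does.
\end{proof}

Next we return to the example from the introduction. Given a group homomorphism $\phi\colon K\to H$, let $\JJ$ have two objects and a single non-identity $1$-cell $f\colon i\to j$, with $\JJ(i,j)=K$ and no other non-identity $2$-cells. Let $W_\phi(j)=\cat 1$ and $W_\phi(i)=H$, with the $2$-cells acting through $\phi$. A $W_\phi$-weighted colimit universally extends an action of $K$ on a $1$-cell to an action of $H$. In particular, when $Di=0$ it is the universal map $Dj\to B$ equipped with an extension along $\phi$ of the composite $K\to\GG(Dj)\to\GG(B)$.

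\begin{corollary}\label{cor:knots}
All $W_\phi$-weighted colimits exist, for every crossed module on every cocomplete category, iff $\phi(K)$ normally generates $H$ and $\phi$ is injective on $H_1(-;\mathbb Z)$ and surjective on $H_2(-;\mathbb Z)$.
\end{corollary}

\begin{proof}
The weight is strictly connected. By~\eqref{eq:cocone}, its rack $A$ has group $H$, with $X(j)=H$, $X(i)$ a point and $e(x,\theta)=x\phi(\theta)x^{-1}$. Maps of crossed $H$-modules from $M(A)$ to $\partial'\colon M'\to H$ correspond to homomorphisms $\psi\colon K\to M'$ with $\partial'\psi=\phi$, via $\gen{x,\theta}\mapsto{}^x\psi(\theta)$. So $M(A)$ is the crossed module induced from $\id\colon K\to K$ along $\phi$.

By~\cite[Theorem~D]{BH}, see also~\cite[Section~4]{BW}, this induced crossed module is $\pi_2(C_\phi,BH)\to\pi_1(BH)$, where $C_\phi$ is the mapping cone of $BK\to BH$. Thus $\pi_n(A)\cong\pi_n(C_\phi)$ for $n=1,2$. The first group is trivial iff $\phi(K)$ normally generates $H$. In that case the second is $H_2(C_\phi)$, and we conclude by Theorem~\ref{thm:main} and the exact sequence
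\[H_2(K)\to H_2(H)\to H_2(C_\phi)\to H_1(K)\to H_1(H).\qedhere\]
\end{proof}

\begin{example}
\leavevmode
\begin{itemize}
\item For $K=\mathbb Z$ these are Kervaire's conditions~\cite{Kervaire}, and they hold for a meridian in any knot group. For classical knots, bijectivity of $\partial$ is the known fact that the knot group is a free crossed module over itself on a meridian~\cite[Example~3.6]{Huebschmann}.
\item For $1\to\mathbb Z$ we get $\pi_1=\mathbb Z$ and $\pi_2=1$, and for $\mathbb Z\to1$ we get $\pi_1=1$ and $\pi_2=\mathbb Z$. So neither vanishing condition in Theorem~\ref{thm:main} can be dropped.
\end{itemize}
\end{example}

Over an ordinary category, we can also say how much representability a given crossed module needs.

\begin{corollary}\label{cor:fixed}
Let $\GG$ be a crossed module on a cocomplete category, let $\JJ$ be locally discrete and let $W$ be strictly connected. Then $\CC_\GG$ has all $W$-weighted colimits iff $\Hom(\pi_1(A_W),\GG(-))$ is representable. The same holds for connected $W$ and bicolimits of functors $\JJ\to\CC$, with $A_{W^\dagger}$ in place of $A_W$.
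\end{corollary}

\begin{proof}
For any rack $A$ we have $\RR(A,N_{\Delta0}B)\cong\Hom(\pi_1(A),\GG(B))$, which gives necessity. Since $\JJ$ is locally discrete, $M(A)=1$ and $\pi_1(A)=H$. If $R_H$ represents $\Hom(H,\GG(-))$, then the pairs $(k,g)$ of Lemma~\ref{lem:normalform} are maps out of $Q+R_H$. The first condition in~\eqref{eq:pairs} is vacuous, and the second is imposed by a joint coequalizer.
\end{proof}

\section{Limits and bilimits}

Now let $W\colon\JJ\to\Cat$ be a weight and $D\colon\JJ\to\CC_\GG$ a diagram. A cone with vertex $B$ consists of maps $k_w\colon B\to Dj$ and elements $c_u\in\GG(Dj)$, for the objects $w$ and morphisms $u\colon w\to w'$ of each $Wj$, such that
\begin{gather}
c_{vu}=c_vc_u,\qquad c_{fu}=(Df)_*c_u,\qquad c_{\theta w}=D\theta,\label{eq:cocycle}\\
k_{fw}=Df\circ k_w,\qquad k_{w'}=c_u\cdot k_w.\label{eq:legs}
\end{gather}
We call a solution $c$ of~\eqref{eq:cocycle} a \emph{$W$-cocycle}. It determines an ordinary diagram $D^c$ in $\CC$, with a copy of $Dj$ for each object $w$ of $Wj$, arrows $Df$ from $w$ to $fw$, and arrows $\gamma(c_u)$ from $w$ to $w'$. Condition~\eqref{eq:legs} says that $k$ is an ordinary cone over $D^c$.

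Let $\Gamma$ be the group of families $a_w\in\GG(Dj)$ with $a_{fw}=(Df)_*a_w$. It acts on cones and on cocycles by $k_w\mapsto a_w\cdot k_w$ and $c_u\mapsto a_{w'}c_ua_w^{-1}$. The equation $c_{\theta w}=D\theta$ is preserved because $a_{f'w}=D\theta\,a_{fw}\,(D\theta)^{-1}$ by the Peiffer identity. Cones and modifications form the action groupoid of $\Gamma$. We call cocycles in the same orbit \emph{cohomologous}; the maps $\gamma(a_w)$ make their diagrams $D^c$ isomorphic.

\begin{theorem}\label{thm:limits}
Let $\GG$ be any crossed module on a category $\CC$ with an initial object. Then $D$ has a $W$-weighted limit iff
\begin{enumerate}
\item there is exactly one $W$-cocycle $c$, and
\item $D^c$ has a limit in $\CC$, and $\GG$ preserves it.
\end{enumerate}
It has a $W$-weighted bilimit iff there is exactly one cohomology class of $W^\dagger$-cocycles and (ii) holds for its members. In both cases the (bi)limit is $\lim D^c$.
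\end{theorem}

\begin{proof}
Let $(l,c)$ be a cone with vertex $L$. The stabilizer $\Gamma_c$ is cut out by the equations $a_{w'}=c_ua_wc_u^{-1}=\gamma(c_u)_*a_w$, so $\Gamma_c=\lim\GG D^c$. The comparison functors act on morphisms through the canonical map $\lambda\colon\GG(L)\to\lim\GG D^c$.

Cones with vertex $0$ are just cocycles, and $\CC_\GG(0,L)$ is the group $\GG(L)$. So the comparison functor at $0$ is an equivalence iff all cocycles are cohomologous to $c$ and $\lambda$ is bijective. Assume this. For any $B$, the cones with cocycle $c$ then span a subgroupoid equivalent to the groupoid of all cones. This subgroupoid is $\mathrm{Cone}(B,D^c)\act\GG(L)$. Hence $(l,c)$ is biuniversal iff moreover every map $\CC(B,L)\to\mathrm{Cone}(B,D^c)$ is bijective, that is, iff $l$ is a limit cone. Applied to $W^\dagger$, this proves the claim about bilimits.

Finally, a biuniversal cone is universal iff its comparison functors are bijective on objects, which happens iff $c$ is the only cocycle.
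\end{proof}

For ordinary diagrams and $W=1$, this says that a limit in $\CC$ is a $2$-limit iff $\GG$ preserves it. It also extends~\cite[Theorem~3.7]{HK}, which treats locally discrete $\JJ$.

\begin{remark}
It is remarked in~\cite[Section~3]{HK} that the obstructions found there persist for bicategorical (co)limits. This needs qualification. It is true of the initial object and of $0+0$, by Theorem~\ref{thm:colimits}(iii), but Theorem~\ref{thm:rep} provides bitensors by all connected categories. Likewise, for a cospan $f\colon B\to C\leftarrow B'\colon g$, the groupoid of pseudo-cones with vertex $0$ is equivalent to $\GG(C)\act(\GG(B)\times\GG(B'))$. So if $\GG$ is representable and $\CC$ is complete, the bipullback exists iff $\GG(C)=f_*\GG(B)\,g_*\GG(B')$. As all $2$-cells are invertible, it is then also a bicategorical comma object.
\end{remark}

To classify weights we use two test diagrams of groups. Let $\Lambda(j)$ be generated by symbols $[\theta]$, one for each $2$-cell between $1$-cells with codomain $j$, subject to $[\theta'\circ\theta]=[\theta'][\theta]$ and $[\theta g]=[\theta]$. Let $\Omega_W(j)$ be obtained by adding a generator $[u]$ for each morphism of $Wj$, and the relations $[vu]=[v][u]$ and $[\theta w]=[\theta]$. A $1$-cell $f$ acts by $[\sigma]\mapsto[f\sigma]$ and $[u]\mapsto[fu]$. For $\theta\colon f\Rightarrow f'$, interchange and naturality give
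\[[\theta][f\sigma]=[f'\sigma][\theta]\qquad\text{and}\qquad[\theta][fu]=[f'u][\theta].\]
So $\theta\mapsto[\theta]$ makes $\Lambda$ and $\Omega_W$ into diagrams in $\Grp_\ZZ$, with an evident map $\kappa\colon\Lambda\to\Omega_W$.

If $\GG$ is representable and $\CC$ is cocomplete, then $\GG$ has a left adjoint $\LL$. It extends to a $2$-functor $\Grp_\ZZ\to\CC_\GG$ that acts on $2$-cells by the unit~\cite[Theorems~3.3 and~4.3]{HK}.

\begin{theorem}\label{thm:limrep}
Let $\GG$ be a representable crossed module on a complete and cocomplete category. The following are equivalent:
\begin{enumerate}
\item $\CC_\GG$ has all $W$-weighted limits.
\item The two diagrams $\LL\Lambda$ and $\LL\Omega_W$ have $W$-weighted limits.
\item For all $j$ and $B$, each homomorphism $\Lambda(j)\to\GG(B)$ extends uniquely along $\kappa_j$.
\end{enumerate}
Similarly, $\CC_\GG$ has all $W$-weighted bilimits iff $\LL\Lambda$ and $\LL\Omega_{W^\dagger}$ have them.
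\end{theorem}

\begin{proof}
Condition (ii) of Theorem~\ref{thm:limits} is automatic here. For a diagram $D$, let $d\colon\LL\Lambda\to D$ be the transpose of $[\theta]\mapsto D\theta$. By~\eqref{eq:cocycle}, the cocycles of $D$ are the natural transformations $c\colon\LL\Omega_W\to D$ with $c\circ\LL\kappa=d$. Condition (iii) says that $\LL\kappa$ is invertible, so it implies (i), which implies (ii).

Assume (ii). The cocycle of $\LL\Lambda$ is a map $r$ with $r\circ\LL\kappa=\id$. Both $\id$ and $\LL\kappa\circ r$ are cocycles of $\LL\Omega_W$, so they are equal, and (iii) follows.

For bilimits, the same argument for $W^\dagger$ gives $r$ with $r\circ\LL\kappa=\id$ and with $\LL\kappa\circ r$ cohomologous to $\id$. Every $D$ then has the cocycle $dr$. Composition with any cocycle $c$ of $D$ preserves the relation of being cohomologous, so $c$ is cohomologous to $c\circ\LL\kappa\circ r=dr$.
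\end{proof}

\begin{example}
The $2$-category $\Grp_\ZZ$ has all $W$-weighted limits iff $\kappa$ is invertible. The class of weights for bilimits is homotopical in nature. Let $\JJ=\Delta\op$ and let $W$ be a simplicial set. The cohomology classes for a simplicial group $D$ are then the isomorphism classes of principal $D$-bundles over $W$. Such bundles are classified by maps into a connected classifying space, and every connected homotopy type is such a space~\cite{May}. So all simplicial groups have $W$-weighted bilimits iff every component of $W$ is weakly contractible.
\end{example}

Without representability, limits behave quite differently from colimits: only absolute ones survive. Let $\FF$ be the category with the objects of $\JJ$ and hom-sets $\RR(Yi,Yj)$, and view $Y$ as a diagram in $\FF_\HH$.

\begin{theorem}\label{thm:limall}
For a weight $W\colon\JJ\to\Cat$ the following are equivalent:
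\begin{enumerate}
\item $\CC_\GG$ has all $W$-weighted limits for every crossed module on every complete and cocomplete category.
\item $\Grp_\ZZ$ has all $W$-weighted limits and, for a $W$-cocycle $c$ of $Y$, the limit $L$ of $Y^c$ in $\widehat\FF$ is a retract of a representable.
\end{enumerate}
The same holds for bilimits, using $W^\dagger$-cocycles.
\end{theorem}

\begin{proof}
The cocycles of $D$ and the action of $\Gamma$ on them depend only on the diagram $\GG D\colon\JJ\to\Grp_\ZZ$. So under either hypothesis, the cocycle condition of Theorem~\ref{thm:limits} holds for all diagrams, including $Y$.

Assume (i). For $B\in\widehat\FF$, let $\mathcal A(B)$ be the free abelian group on the orbits $\widehat\FF(L,B)/\widehat\HH(B)$, modulo the orbits of maps that factor through a representable. This functor vanishes on representables and sends each $\gamma(g)$ to the identity. Hence $\widehat\HH\times\mathcal A$, with the second factor acting trivially, is another crossed module on $\widehat\FF$ extending $\HH$. By Theorem~\ref{thm:limits} it preserves the limit $L$, so $\mathcal A(L)=0$. Thus $\id_L$ factors through a representable.

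Assume (ii). Then $Y^c$ has a limit in the idempotent completion of $\FF$ that is preserved by the embedding into $\widehat\FF$, and such a limit is preserved by all functors~\cite{Pare71}. Given $D\colon\JJ\to\CC_\GG$, let $\nu_j\colon Yj\to N_D(Dj)$ send $y_j$ to the identity. The isomorphisms $\RR(Yj,N_DB)\cong\CC(Dj,B)$ induce a functor $\bar D\colon\FF\to\CC$, which sends $p\colon Yi\to Yj$ to $\nu_j(p(y_i))$. In particular $\bar D(Yf)=Df$ and $\bar D(\gamma(a))=\gamma(\nu_ja)$. The elements $c'_u=\nu_j(c_u)$ form a cocycle of $D$ with $D^{c'}=\bar DY^c$. Since $\bar D$ extends to the idempotent completion, $D^{c'}$ has an absolute limit. It is preserved by $\GG$, and Theorem~\ref{thm:limits} gives (i).
\end{proof}

We have classified the weights for each representable crossed module, and for all crossed modules at once. For a single non-representable crossed module, outside the situation of Corollary~\ref{cor:fixed}, our criteria must still be checked diagram by diagram. It would be interesting to make them explicit for the isotropy of rings.

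\end{document}
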